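# A short proof that 4/11 of Dirichlet L-functions do not vanish at the central point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $L(\frac12,\chi)\ne0$ for a proportion at least $\frac4{11}-o(1)$ of the primitive characters to any large modulus. This contains Bui's theorem, in which the proportion is $0.3411$. We use only the classical one-piece mollifier. The gain over $\frac13$ comes from a lower bound for the mean square of the imaginary part of the mollified value, which follows from first moments. Every moment we need is computed here.

## 1. Introduction

Let $\kappa(q)$ be the proportion of primitive characters $\chi \bmod q$ with $L(\frac12,\chi)\neq0$. We assume $q\not\equiv2\pmod 4$, since otherwise there are no primitive characters. Balasubramanian and Murty [1] obtained the first positive proportion, for prime $q$. The main later lower bounds for $\liminf\kappa(q)$ are these.

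| Authors | Moduli | Proportion |
|---|---|---|
| Iwaniec–Sarnak [6] | all | $1/3$ |
| Bui [2] | all | $0.3411$ |
| Qin–Wu [10] | all | $7/19$ |
| Durkan–Pearce-Crump [4] | all | $3/8$ |
| Khan–Ngo [8] | prime | $3/8$ |
| Khan–Milićević–Ngo [7] | prime | $5/13$ |
| Durkan–Pearce-Crump [4] | squarefree | $5/13$ |

Each of these proofs beyond $\frac13$ takes the Iwaniec–Sarnak moments as input, adds a second piece to the mollifier, and evaluates the resulting harder second moment. Bui does this with shifted triple contour integrals, the zero-free region for $\zeta(s)$, and numerically chosen polynomials. The other papers use the mollifier of Michel and VanderKam [9] and need bounds for sums of products of four Kloosterman sums.

We show that no further second moment is needed.

**Theorem.** *As $q\to\infty$ with $q\not\equiv 2\pmod 4$,*
$$\kappa(q)\ge \frac4{11}-o(1).$$
*The same bound holds for the even and the odd primitive characters separately.*

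Since $\frac4{11}=0.3636\ldots$, this implies Theorem 1.1 of [2]. The constant is smaller than those of [4] and [10]. What is new is the proof.

**The idea.** Let $F$ be the usual mollified central value, which has mean about $1$ and mean square about $3$. Cauchy's inequality applied to $F$ gives $\frac13$. Applying it to $\operatorname{Re}F$ instead lets us subtract the mean square of $\operatorname{Im}F$ from the $3$. We need only a lower bound for this quantity, and correlating $F$ with a short sum over primes shows that it is at least about $\frac14$. This gives $1/(3-\frac14)=\frac4{11}$.

**Credit.** By the functional equation, taking $\operatorname{Re}F$ is equivalent to using the balanced mollifier of [9], which goes back to Soundararajan [11]. Earlier work evaluates its second moment asymptotically, which forces a shorter mollifier and brings in Kloosterman sums. Our new step replaces that evaluation by the one-sided inequality (5) below. For a general discussion of when Cauchy's inequality loses in the mollifier method, see Čech and Matomäki [3]. The moments (1) and (2) are due to Iwaniec and Sarnak [6]. We reprove them using Selberg's sieve weights and his diagonalisation.

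**Tools.** We use orthogonality of characters, the functional equation, the Pólya–Vinogradov inequality and Mertens' estimates, all of which are in [5]. We need neither Kloosterman sums nor the prime number theorem.

## 2. The argument

Fix $j\in\{0,1\}$. Let $\mathbb E$ denote the average over the primitive characters $\chi\bmod q$ with $\chi(-1)=(-1)^j$. Fix $0<\theta<\frac12$ and put
$$y=q^\theta,\qquad \delta=\tfrac12-\theta,\qquad N=q^{1+\delta},\qquad\text{so that}\quad Ny^2=q^{2-\delta}.$$
The letter $p$ denotes a prime and $\tau$ is the divisor function. Implied constants may depend on $\theta$ and on an arbitrarily small $\varepsilon>0$.

Let $g(d)=\mu^2(d)/\varphi(d)$ if $(d,q)=1$, and $g(d)=0$ otherwise. Put $G(x)=\sum_{d\le x}g(d)$ and $G=G(y)$. Selberg's weights are
$$\lambda_m=\frac{\mu(m)\,m\,g(m)}{G}\sum_{\substack{k\le y/m\\ (k,m)=1}}g(k).$$
They are supported on squarefree $m\le y$ coprime to $q$, and $\lambda_1=1$. With $t_p=\log p/\log y$, define
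$$M=\sum_{m\le y}\frac{\lambda_m\chi(m)}{\sqrt m},\qquad F=L(\tfrac12,\chi)\,M,\qquad T=\sum_{p\le y}\frac{t_p\,\chi(p)}{\sqrt p}.$$

**Proposition.** *As $q\to\infty$,*
$$\mathbb E\,F\to1,\tag{1}$$
$$\mathbb E\,|F|^2\to1+\frac1\theta,\tag{2}$$
$$\mathbb E\,|T|^2\to\tfrac12,\qquad \mathbb E\,T^2\to0,\tag{3}$$
$$\mathbb E\,F\overline T\to\tfrac12,\qquad \mathbb E\,FT\to0.\tag{4}$$

**Proof of the Theorem.** We have $(\operatorname{Im}F-\operatorname{Im}T)^2\ge0$, and $2\operatorname{Im}z\operatorname{Im}w=\operatorname{Re}(z\overline w-zw)$ for all complex $z,w$. Hence
$$(\operatorname{Im}F)^2\ \ge\ \operatorname{Re}\big(F\overline T-FT\big)-\tfrac12\operatorname{Re}\big(|T|^2-T^2\big).\tag{5}$$
By (3) and (4), it follows that $\mathbb E(\operatorname{Im}F)^2\ge\frac14-o(1)$.

Let $\kappa_j$ be the proportion of our characters with $L(\frac12,\chi)\neq0$. Since $F$ vanishes at all the others, Cauchy's inequality and (2) give
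$$(\mathbb E\operatorname{Re}F)^2\le\kappa_j\,\mathbb E(\operatorname{Re}F)^2=\kappa_j\big(\mathbb E|F|^2-\mathbb E(\operatorname{Im}F)^2\big)\le\kappa_j\Big(\frac1\theta+\frac34+o(1)\Big).$$
The left side tends to $1$ by (1). Thus $\liminf\kappa_j\ge(\frac1\theta+\frac34)^{-1}$ for both parities. Letting $\theta\to\frac12$ gives $\frac4{11}$. ∎

It remains to prove the Proposition.

## 3. Two lemmas

The first lemma says that only diagonal terms matter.

**Lemma 1.** *Suppose that $c(a,b)$ is supported on $ab\le X=q^{2-\delta}$, and that $c(a,b)\ll q^\varepsilon$ for every $\varepsilon>0$. Then*
$$\mathbb E\sum_{a,b\ge1}\frac{c(a,b)\chi(a)\overline\chi(b)}{\sqrt{ab}}=\sum_{(a,q)=1}\frac{c(a,a)}a+o(1).$$

*Proof.* The terms $a=b$ give the main term. For $(ab,q)=1$, orthogonality for primitive characters states that
$$\sum_{\chi\ \mathrm{primitive}}\chi(a)\overline\chi(b)=\sum_{d\mid(q,\,a-b)}\mu(q/d)\varphi(d).$$
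This is at most $(q,a-b)$ in absolute value. The number of primitive characters is
$$\varphi^*(q)=q\prod_{p\,\|\,q}\Big(1-\frac2p\Big)\prod_{p^2\mid q}\Big(1-\frac1p\Big)^2\gg q^{1-\varepsilon}.$$
Detecting parity by $\frac12(1+(-1)^j\chi(-1))$, we find that our family has $\frac12\varphi^*(q)+O(1)$ members and that
$$\mathbb E\,\chi(a)\overline\chi(b)\ll q^{-1+\varepsilon}\big((q,a-b)+(q,a+b)\big).$$

By symmetry it suffices to bound the terms with $a>b$. For these, $h=a\pm b$ satisfies $1\le h\le2a\le 2X/b$. Moreover
$$\sum_{h\le H}\frac{(q,h)}{\sqrt h}\le\sum_{d\mid q}\sqrt d\sum_{k\le H/d}\frac1{\sqrt k}\le2\tau(q)\sqrt H.$$
So these terms contribute
$$\ll q^{-1+\varepsilon}\sum_{b\le X}\frac1{\sqrt b}\sqrt{\frac Xb}\ll q^{-\delta/2+2\varepsilon}=o(1).\qquad∎$$

Write $\rho=\varphi(q)/q$ and $\ell=\log\log q$. Mertens' estimates, after splitting the primes at $\log q$, give the standard bounds
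$$\rho^{-1}\ll\ell,\qquad \sum_{p\mid n}\frac{\log p}{p-1}\ll\ell\quad(1\le n\le q).\tag{6}$$

**Lemma 2.**

(a) *Uniformly for $x\ge1$, we have $G(x)=\rho\,(\log x+O(\ell^3))$.*

(b) *We have $|\lambda_m|\le1$. For $p\le y$ with $p\nmid q$,*
$$1+\lambda_p=t_p+O\Big(\frac1p+\frac{\ell^3}{\log q}\Big).$$

(c) *Put $\xi_d=\mu(d)g(d)/G$ for $d\le y$, and $\xi_d=0$ for $d>y$. Then for every $d\geq 1$,*
$$\sum_{m:\ d\mid m}\frac{\lambda_m}m=\xi_d.$$

*Proof.* (a) Write $g(n)=\sum_{dk=n}f(d)/k$. Then $f$ is multiplicative, with
$$f(p)=-\frac1p\quad(p\mid q),\qquad f(p)=-f(p^2)=\frac1{p(p-1)}\quad(p\nmid q),$$
and $f$ vanishes at all other prime powers. Hence $\sum_d f(d)=\rho$. By (6), $\sum_d|f(d)|\ll\rho^{-1}\ll\ell$ and
$$\sum_d|f(d)|\log d\le\Big(\sum_{p,\ \nu\ge1}|f(p^\nu)|\log p^\nu\Big)\sum_d|f(d)|\ll\ell^2.$$
We have $\sum_{k\le x/d}1/k=\log x+O(\log 2d)$ for every $d\ge1$, including $d>x$. Multiplying by $f(d)$ and summing over $d$ gives $G(x)=\rho\log x+O(\ell^2)$. By (6), this proves (a).

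(b) For squarefree $m$ coprime to $q$ we have $mg(m)=\sum_{d\mid m}g(d)$. So $G|\lambda_m|$ is a sum of values $g(dk)$ at distinct integers $dk\le y$, and is therefore at most $G$.

Next, $pg(p)=1+O(1/p)$, and the multiples of $p$ contribute at most $G/(p-1)$ to $G(y/p)$. Thus $\lambda_p=-G(y/p)/G+O(1/p)$. Now apply (a).

(c) The definition of $\lambda_m$ says that $\lambda_m/m=\sum_k\mu(k)\xi_{km}$. Möbius inversion gives the claim. ∎

## 4. Proof of (1), (3) and (4)

Mertens' estimate $\sum_{p\le x}(\log p)/p=\log x+O(1)$, partial summation and (6) give
$$\sum_{p\le y}\frac{t_p}p\ll1,\qquad \sum_{p\le y,\ p\nmid q}\frac{t_p^2}p=\frac12+o(1).\tag{7}$$
Lemma 1 now gives (3), since $T^2$ has no diagonal term. It also gives $\mathbb E|M|^2\ll\log q$.

The Pólya–Vinogradov inequality $\sum_{a\le x}\chi(a)\ll\sqrt q\log q$ and partial summation give
$$L(\tfrac12,\chi)=\sum_{a\le N}\frac{\chi(a)}{\sqrt a}+O(q^{-\delta/2}\log q).$$
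Multiplying by $M$, we obtain $F=F_0+R$, where $\mathbb E|R|^2=o(1)$ and
$$F_0=\sum_{n\le Ny}\frac{c_n\chi(n)}{\sqrt n},\qquad c_n=\sum_{am=n,\ a\le N}\lambda_m.$$
Here $|c_n|\le\tau(n)$, $c_1=1$, and $c_p=1+\lambda_p$ for $p\le y$.

By Cauchy's inequality and (3), we may replace $F$ by $F_0$ in (1) and (4). Since $Ny^2=q^{2-\delta}$, Lemma 1 applies to all three averages and gives
$$\mathbb E\,F_0=1+o(1),\qquad \mathbb E\,F_0T=o(1),\qquad \mathbb E\,F_0\overline T=\sum_{p\le y,\ p\nmid q}\frac{(1+\lambda_p)t_p}p+o(1).$$
The last sum is $\frac12+o(1)$, by Lemma 2(b), (7) and the bound $\sum_p t_p/p^2\ll1/\log y$. This proves (1) and (4).

## 5. Proof of (2)

**Reduction to two quadratic forms.** Put
$$\Phi(s)=\pi^{-s}\,\frac{\Gamma(\frac14+\frac j2+\frac s2)^2}{\Gamma(\frac14+\frac j2)^2},\qquad W(x)=\frac1{2\pi i}\int_{(1)}\Phi(s)\,x^{-s}\,\frac{ds}s.$$
The function $\Phi$ is holomorphic for $\operatorname{Re}s>-\frac12$ and decays exponentially in vertical strips. In particular $W(x)\ll_A x^{-A}$ for every $A>0$.

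By the functional equation, $q^s\Phi(s)L(\frac12+s,\chi)L(\frac12+s,\overline\chi)$ is an even entire function of $s$. Integrating it against $ds/s$ on the lines $\operatorname{Re}s=\pm1$ gives
$$|L(\tfrac12,\chi)|^2=2\sum_{a,b\ge1}\frac{\chi(a)\overline\chi(b)}{\sqrt{ab}}\,W\Big(\frac{ab}q\Big).$$

Multiply by $|M|^2=\sum_{m,n}\lambda_m\lambda_n\chi(m)\overline\chi(n)/\sqrt{mn}$. The terms with $ab>N$ have absolute values summing to $O(q^{-1})$. We may therefore discard them, apply Lemma 1, and then restore those on the diagonal $am=bn$.

On the diagonal, $am=bn=k[m,n]$ for some $k\ge1$, and $ab=k^2r$, where
$$r=r(m,n)=\frac{mn}{(m,n)^2}\le y^2.$$
Thus
$$\mathbb E|F|^2=\sum_{m,n}\frac{\lambda_m\lambda_n}{[m,n]}\sum_{(k,q)=1}\frac2k\,W\Big(\frac{k^2r}q\Big)+o(1).$$
The inner sum equals
$$\frac1{2\pi i}\int_{(1)}2\zeta(1+2s)\prod_{p\mid q}\big(1-p^{-1-2s}\big)\,\Phi(s)\Big(\frac qr\Big)^s\frac{ds}s.$$
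Move the contour to $\operatorname{Re}s=-\frac14$, crossing only the double pole at $s=0$. Since $r/q\le q^{-2\delta}$, the result is
$$\rho\Big(\log\frac qr+C_q\Big)+O\big(\tau(q)q^{-\delta/2}\big),\qquad C_q=2\gamma+\Phi'(0)+2\sum_{p\mid q}\frac{\log p}{p-1}.$$
Here $\gamma$ is Euler's constant. The number $C_q$ does not depend on $m$ or $n$, and $C_q\ll\ell$ by (6). As $\sum_{m,n\le y}1/[m,n]\ll\log^3q$, we conclude that
$$\mathbb E|F|^2=\rho(\log q+C_q)\,Q_0-\rho\,Q_1+o(1),\tag{8}$$
where
$$Q_0=\sum_{m,n}\frac{\lambda_m\lambda_n}{[m,n]},\qquad Q_1=\sum_{m,n}\frac{\lambda_m\lambda_n}{[m,n]}\log r(m,n).$$

**The form $Q_0$.** We use the identity
$$\frac1{[m,n]}=\frac1{mn}\sum_{d\mid m,\ d\mid n}\varphi(d).\tag{9}$$
With Lemma 2(c), it gives $Q_0=\sum_d\varphi(d)\xi_d^2=1/G$. By Lemma 2(a), $G\sim\rho\log y$. So the first term in (8) tends to $1/\theta$.

**The form $Q_1$.** For squarefree $m$ and $n$, the number $r(m,n)$ is the product of the primes dividing exactly one of them. By symmetry, (9) and Lemma 2(c),
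$$Q_1=2\sum_p\log p\sum_{\substack{m,n\\ p\mid m,\ p\nmid n}}\frac{\lambda_m\lambda_n}{[m,n]}=2\sum_p\log p\sum_{d:\ p\nmid d}\varphi(d)\,\xi_{pd}\,(\xi_d-\xi_{pd}).$$
Whenever $\xi_{pd}\ne0$ we have $\xi_d=-(p-1)\xi_{pd}$, and hence
$$\varphi(d)\,\xi_{pd}\,(\xi_d-\xi_{pd})=-\frac p{p-1}\cdot\frac{g(pd)}{G^2}.$$
Putting $k=pd$ and using (6), we get
$$-Q_1=\frac2{G^2}\sum_{k\le y}g(k)\sum_{p\mid k}\frac{p\log p}{p-1}=\frac2{G^2}\sum_{k\le y}g(k)\log k+O\Big(\frac\ell G\Big).$$
By Lemma 2(a),
$$\sum_{k\le y}g(k)\log k=G\log y-\int_1^yG(x)\,\frac{dx}x\sim\tfrac12\rho\log^2y.$$
Therefore $-\rho\,Q_1\to1$, and (8) gives (2). This completes the proof of the Proposition, and so of the Theorem. ∎
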